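\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\isom}{\operatorname{Isom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}

\begin{document}

\title{A short proof of the M\"obius characterization\\
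of rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buyalo and Schroeder proved that a compact Ptolemy space with a Ptolemy
circle and many space inversions is the boundary at infinity of a rank one
symmetric space of non-compact type. We give a short proof which uses
neither a classification nor the solution of Hilbert's fifth problem. The
M\"obius group is a Lie group because it acts on the finite dimensional set
of solutions of an integral equation. A single space inversion then yields
the symmetric space, because its centralizer is compact.
\end{abstract}

\section{Introduction}
\label{sect:introduction}

A M\"obius space is a set with a metric of which only the cross-ratios are
remembered. It is a Ptolemy space if every quadruple of points satisfies the
Ptolemy inequality, and a simple closed curve along which equality holds is
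a Ptolemy circle. Precise definitions are given in
Section~\ref{sect:moebius}.

Foertsch and Schroeder showed that the boundary at infinity $\di Y$ of every
$\CAT(-1)$ space $Y$ is a Ptolemy space \cite{FS1}, and they characterized
the boundary of a real hyperbolic space by an abundance of Ptolemy circles
\cite{FS2}. To include all rank one symmetric spaces, Buyalo and Schroeder
\cite{BS} introduced {\em space inversions}. These are fixed point free
M\"obius involutions modeled on the boundary maps of geodesic symmetries,
see sect.~\ref{subsect:inversions}. They imposed two conditions on a
M\"obius space $X$.

\medskip\noindent
(E) Existence: $X$ contains a Ptolemy circle.

\noindent
(I) Inversion: whenever $S$ is a sphere between distinct points
$\om,\om'\in X$, exactly one space inversion is associated with
$\om,\om',S$.

\begin{thm}[Buyalo--Schroeder]\label{thm:main}
Every compact Ptolemy space $X$ satisfying (E) and (I) is M\"obius
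equivalent to $\di Y$ with its canonical M\"obius structure, for some rank
one symmetric space $Y$ of non-compact type.
\end{thm}

Here $Y$ is scaled so that its largest sectional curvature is $-1$. The
canonical structure is generated by the metrics $d_b=e^{-(\cdot|\cdot)_b}$,
where $(\cdot|\cdot)_b$ is the Gromov product based at a Busemann function
$b$ of $Y$.

The proof in \cite{BS} fibers $X\sm\{\om\}$ over a Euclidean space, makes
$X\sm\{\om\}$ a nilpotent Lie group by Siebert's theorem \cite{Sieb},
extends M\"obius maps between circles to $X$, and finally builds a
Riemannian metric on the set of space inversions. That paper also indicates
how its second half could be replaced by Tits' classification of
2-transitive groups, see \cite{Kr}. Two later approaches give more general
results. Freeman and Le Donne \cite{FL} use metric Lie groups to
characterize the snowflakes of rank one boundaries by two point M\"obius
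homogeneity. Carette and Dreesen \cite{CD} determine the transitive
convergence groups by extending Bowditch's characterization of hyperbolic
groups and applying the structure theory of \cite{CCMT}. Once the group is
known, the invariant M\"obius structures are given by a theorem of Platis
and Schroeder \cite{PS}, proved in the explicit models. As far as we know,
all these routes obtain the smooth structure from the solution of Hilbert's
fifth problem.

The present proof rests on two observations about the group $G=\aut X$ of
M\"obius automorphisms. The first is that $G$ preserves the equation
$$u(x)=\int_X d(x,y)^2\,u(y)^{-Q-1}\,d\mu(y),$$
where $\mu$ is the Hausdorff measure of $X$ and $Q$ is its dimension. The
integral operator is compact, so the solutions form a finite dimensional
analytic set. Its regular part is a Riemannian manifold on which $G$ acts,
and this makes $G$ a Lie group (Section~\ref{sect:lie}). The second is that
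a fixed point free involution of $X$ has a compact centralizer in $G$, and
hence defines a Riemannian symmetric pair. The rank, the boundary and the
cross-ratios of the resulting space are read off from the homotheties of $X$
(Section~\ref{sect:filling}).

Sections~\ref{sect:moebius} and \ref{sect:many} contain the elementary
preparation. No result of \cite{BS} or of the later works just mentioned is
used. We rely on Haar and Hausdorff measure, Schauder's fixed point theorem,
the analytic implicit function theorem, the Myers--Steenrod theorem, and the
standard facts on symmetric spaces stated in sect.~\ref{subsect:symmetric}.

\medskip
{\em Sources of ideas.} The construction of homotheties from inversions, and
of isometries from homotheties, is taken from \cite{BS}.
Lemma~\ref{lem:convergence} is the convergence property of Gehring and
Martin \cite{GM}. The Euclidean form of our integral equation was studied by
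Li \cite{Li}, and it occurs with the reversed Hardy--Littlewood--Sobolev
inequality \cite{DZ}. The Riemannian metric on its solutions is the Fisher
metric, familiar from the $L^2$-embeddings of \cite{BCG}.
Proposition~\ref{pro:power} is a coordinate free version of the rigidity
theorem of \cite{PS}, and the use of a circle to fix the exponent appears in
\cite{BS,PS}.

\section{M\"obius structures and symmetric spaces}
\label{sect:moebius}

\subsection{Ptolemy spaces, circles and spheres}
\label{subsect:ptolemy}

A {\em M\"obius structure} on a set $X$ is a class of metrics which assign
the same projective triple
$$\bigl(d(x,y)d(z,w):d(x,z)d(y,w):d(x,w)d(y,z)\bigr)$$
to every quadruple of distinct points. A metric may have one infinitely
remote point, in which case the infinite factors are cancelled. All metrics
of the class define the same topology. A {\em M\"obius equivalence} is a
bijection preserving these triples, and it is a homeomorphism. The space is
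{\em Ptolemy} if the three entries always satisfy the triangle inequality. A
{\em Ptolemy circle} is a subset $\si$ homeomorphic to $S^1$ such that
$$d(x,z)d(y,w)=d(x,y)d(z,w)+d(x,w)d(y,z)$$
for all $x,y,z,w\in\si$ in cyclic order.

From now on $X$ is an infinite compact Ptolemy space. If a metric $\de$ of
its structure has an infinitely remote point $\om$, we choose $o\ne\om$ and
put
$$d(x,y)=\frac{\de(x,y)}{(1+\de(x,o))(1+\de(y,o))},\qquad
  d(x,\om)=\frac{1}{1+\de(x,o)}.$$
This does not change the cross-ratios. The triangle inequality for $d$ away
from $\om$ is the sum of the triangle and Ptolemy inequalities for $\de$,
and it is immediate for triples containing $\om$. Thus the structure
contains a finite metric. We fix such a metric $d$, scaled to have
diameter~$1$.

For $\om\in X$, the Ptolemy inequality says that
$$|xy|_\om=\frac{d(x,y)}{d(x,\om)d(y,\om)}$$
is a metric on $X_\om=X\sm\{\om\}$, and $X_\om$ always carries this metric.
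It is locally bi-Lipschitz equivalent to $d$. For $o\in X_\om$ we have
$|xo|_\om\to\infty$ exactly when $x\to\om$, so closed balls in $X_\om$ are
compact. The {\em spheres between} $\om$ and $o$ are the nonempty sets
$\{x\in X_\om:|xo|_\om=r\}$ with $r>0$. A Ptolemy circle through $\om$
contains distinct points $x,y,z\in X_\om$ with
\begin{equation}\label{eq:collinear}
|xz|_\om=|xy|_\om+|yz|_\om.
\end{equation}

\subsection{M\"obius automorphisms}
\label{subsect:automorphisms}

Let $G=\aut X$ be the group of M\"obius automorphisms of $X$. With the
topology of uniform convergence it is a second countable topological group.

For $g\in G$ and $x\ne y$ put $q(x,y)=d(gx,gy)/d(x,y)$. Then
$q(x,z)q(y,w)=q(x,w)q(y,z)$ for distinct $x,y,z,w$. Hence the
{\em derivative}
$$g'(x)=\frac{q(x,y)q(x,z)}{q(y,z)}$$
does not depend on the choice of distinct $y,z\ne x$. It is positive and
continuous in $(g,x)$, and
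\begin{equation}\label{eq:derivative}
d(gx,gy)^2=g'(x)g'(y)\,d(x,y)^2,\qquad (gh)'(x)=g'(hx)h'(x).
\end{equation}
It follows that $g:X_\om\to X_{g\om}$ multiplies all distances by
$1/g'(\om)$. An element $g$ of the stabilizer $G_\om$ is called a
{\em homothety} of $X_\om$ with {\em coefficient} $1/g'(\om)$, and an
{\em isometry} of $X_\om$ if the coefficient is $1$. It is {\em centered} at
$o\in X_\om$ if $go=o$.

\begin{lem}\label{lem:convergence}
The group $G$ is locally compact. If a sequence $g_n\in G$ has no convergent
subsequence, then there are $a,b\in X$ such that, along a subsequence,
$g_n'\to0$ and $g_n\to a$ pointwise on $X\sm\{b\}$.
\end{lem}

\begin{proof}
Let $\|g\|=\max g'$, attained at $p$ say. For each $x$ there is $y$ with
$d(gx,gy)\ge1/2$. Applying (\ref{eq:derivative}) to the pairs $x,y$ and
$x,p$ gives
$$\frac1{4\|g\|}\le g'(x)\le\frac1{\|g\|\,d(x,p)^2}.$$
By the first inequality the maps with $\|g\|\le C$ are uniformly
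bi-Lipschitz, so they form a compact set by the Arzel\`a--Ascoli theorem.
Since $\|g\|$ is continuous, $G$ is locally compact.

For the given sequence we therefore have $\|g_n\|\to\infty$. We may assume
that the maximum points $p_n$ converge to some $b$, and that $g_nx_0\to a$
for one point $x_0\ne b$. The second inequality gives $g_n'(x)\to0$ for all
$x\ne b$, and then $d(g_nx,g_nx_0)\to0$ by (\ref{eq:derivative}).
\end{proof}

\begin{cor}\label{cor:compact}
(a) If $B\sub G$ is not relatively compact, then some point of $X$ is fixed
by the whole centralizer of $B$.

(b) If $g_n\in G_\om$ have the same coefficient and $g_nx\to y$ for some
$x,y\in X_\om$, then $g_n$ has a convergent subsequence. In particular, the
group $L_{\om,o}$ of isometries of $X_\om$ centered at $o$ is compact.
\end{cor}

\begin{proof}
(a) Take $g_n\in B$ and $a,b$ as in Lemma~\ref{lem:convergence}, and let $h$
centralize $B$. Choosing $x$ with $x\ne b$ and $hx\ne b$, we get
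$ha=\lim hg_nx=\lim g_nhx=a$.

(b) The sequence $g_n'(\om)$ is constant, and $g_n'(x)$ has a positive limit
by (\ref{eq:derivative}) for the pair $x,\om$. One of these two points
differs from any given $b$, so Lemma~\ref{lem:convergence} gives the claim.
\end{proof}

\begin{lem}\label{lem:stabilizer}
Let $h$ be a homothety of $X_\om$ centered at $o$ with coefficient less than
$1$. Then $g\in G$ fixes $\om$ if and only if the sequence
$g_n=h^ngh^{-n}$, $n\ge0$, is relatively compact. In that case $g_no\to o$.
\end{lem}

\begin{proof}
We have $h^n\to o$ uniformly on compact subsets of $X_\om$, and
$h^{-n}x\to\om$ for $x\ne o$. If $g\om=\om$, then all $g_n$ have the
coefficient of $g$ and $g_no=h^ngo\to o$, so Corollary~\ref{cor:compact}(b)
applies to every subsequence. If $g\om\ne\om$, then $g_nx\to o$ for every
$x\ne o$, so no subsequence converges in $G$.
\end{proof}

\subsection{Symmetric spaces and their boundaries}
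\label{subsect:symmetric}

We use the following standard facts. For (S1) and (S2) see
\cite[Chapters IV--VI]{Hel}, in particular Proposition~IV.3.4 and
Theorem~V.1.1. For (S3) see \cite{Bou,FS1}.

\medskip\noindent
(S1) Let $\theta$ be an involutive automorphism of a connected Lie group
$H$. Assume that its fixed group $K\ne H$ is compact and contains no
nontrivial normal subgroup of $H$. Let $\fh=\fk\oplus\fp$ be the
decomposition of the Lie algebra into the $\pm1$-eigenspaces of $\theta$.
Then $Y=H/K$ with an invariant Riemannian metric is a symmetric space, and
its geodesics through $y_0=K$ are $t\mapsto\exp(tv)y_0$, $v\in\fp$. There is
a decomposition $\fh=\fh_e\oplus\fh_c\oplus\fh_n$ into $\theta$-invariant
ideals of Euclidean, compact and non-compact type. Here $\fp\cap\fh_e$ is an
abelian ideal, and $\fh_c$ is compact semisimple, so that it generates a
compact subgroup.

\medskip\noindent
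(S2) If $\fh=\fh_n$, then $Y$ is of non-compact type. It is a Hadamard
manifold of dimension at least $2$, and its rank is the largest dimension of
an abelian subspace of $\fp$. If the rank is one, then the sectional
curvature is negative and $H$ is transitive on $\di Y$.

\medskip\noindent
(S3) Let $Y$ be of non-compact type and rank one, with largest sectional
curvature $-1$. The Bourdon metric $d_0(\xi,\eta)=e^{-(\xi|\eta)_{y_0}}$ on
$\di Y$ satisfies the Ptolemy inequality. It belongs to the canonical
M\"obius structure, since for $b$ centered at $\xi$ the metric
$d_b(\eta,\zeta)$ is proportional to
$d_0(\eta,\zeta)/(d_0(\eta,\xi)d_0(\zeta,\xi))$. An isometry $g$ of $Y$ acts
as a M\"obius automorphism, whose derivative with respect to $d_0$ is
$$g_0'(\xi)=e^{-b_\xi(g^{-1}y_0)}.$$
Here $b_\xi$ is the Busemann function which vanishes at $y_0$ and decreases
towards $\xi$.

\begin{lem}\label{lem:model_circle}
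For $Y$ as in (S3), every point of $\di Y$ lies on a Ptolemy circle.
\end{lem}

\begin{proof}
Let orthonormal vectors $v,w\in T_{y_0}Y$ span a plane of curvature $-1$.
Then $w$ maximizes the quadratic form $\langle R(\cdot,v)v,\cdot\rangle$ on
the unit sphere of $v^\perp$, so $R(w,v)v=-w$. Likewise $R(v,w)w=-v$. The
plane is thus invariant under the curvature tensor, and so it is tangent to
a totally geodesic hyperbolic plane of curvature $-1$
\cite[Theorem~IV.7.2]{Hel}. On the boundary of the latter, $d_0$ is half the
chordal metric of the unit circle. This boundary is a Ptolemy circle, and
isometries move it through any point of $\di Y$.
\end{proof}

\section{Ptolemy spaces with a circle and space inversions}
\label{sect:many}

In the rest of the paper $X$ satisfies (E) and (I).

\subsection{Space inversions and homotheties}
\label{subsect:inversions}

Let $S$ be a sphere between $\om$ and $\om'$. A {\em space inversion}
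associated with $\om,\om',S$ is an involution in $G$ which has no fixed
point, exchanges $\om$ and $\om'$, and maps $S$ and each Ptolemy circle
through $\om,\om'$ to itself. We fix one space inversion $s$ once and for
all.

\begin{lem}\label{lem:homothety}
For any distinct $\om,o\in X$ and any $\la>0$ there is a homothety of
$X_\om$ centered at $o$ with coefficient $\la$.
\end{lem}

\begin{proof}
There is a sphere between any two points, so $G$ is transitive on $X$ by
(I). By (E), some Ptolemy circle $\si$ passes through $\om$. The function
$|xo|_\om$ is continuous and unbounded on the connected set $\si\sm\{\om\}$.
Hence for every large $r$ there is a sphere of radius $r$ between $\om$ and
$o$. Let $\phi_r$ be its space inversion. Since $\phi_r$ exchanges $\om$ and
$o$, (\ref{eq:derivative}) shows that $|\phi_r(x)o|_\om\cdot|xo|_\om$ does
not depend on $x\ne\om,o$. Taking $x$ on the sphere, we see that the product
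is $r^2$. Thus $\phi_R\phi_r$ fixes $\om$ and $o$ and has coefficient
$R^2/r^2$, which can be any positive number.
\end{proof}

\begin{rem}
From here on, (I) enters only through this lemma and the fact that $s$ is a
fixed point free involution. The uniqueness of inversions and their action
on circles are never used.
\end{rem}

\subsection{Open subgroups of $\aut X$}
\label{subsect:open}

\begin{pro}\label{pro:open}
Let $H$ be an open subgroup of $G$.

(a) For every $\om$, the isometries of $X_\om$ which belong to $H$ act
transitively on $X_\om$. In particular, $H$ is 2-transitive on $X$.

(b) A normal subgroup $N$ of $H$ which is relatively compact or abelian is
trivial. In particular, $H$ is not compact.
\end{pro}

\begin{proof}
The subgroup $H$ is closed and has countable index. By
Lemma~\ref{lem:homothety}, the coefficients of the homotheties of $X_\om$
which lie in $H$ and have a given center form a subgroup of countable index
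in $\R_+$. Two such subgroups intersect nontrivially. So for any
$x,y\in X_\om$ there are homotheties $f,h\in H$ of $X_\om$, centered at $x$
and $y$ respectively, with the same coefficient $\la<1$.

(a) The isometries $h^nf^{-n}$ send $x$ to $h^nx\to y$. By
Corollary~\ref{cor:compact}(b), a subsequence converges to an isometry in
$H$ which sends $x$ to $y$.

(b) Let $N$ be relatively compact and $g\in N$. With $h$ as above, all
$h^ngh^{-n}$ lie in $N$, so $g\om=\om$ by Lemma~\ref{lem:stabilizer}. Since
$\om$ is arbitrary, $g=\id$. If $N$ is abelian and not relatively compact,
it has a fixed point by Corollary~\ref{cor:compact}(a). Its fixed point set
is $H$-invariant, hence equal to $X$, which is absurd.
\end{proof}

\section{Lie group structure of $\aut X$}
\label{sect:lie}

This section is devoted to the following statement.

\begin{pro}\label{pro:lie}
The group $G$ is a Lie group.
\end{pro}

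\begin{rem}
By the Gleason--Yamabe theorem, a locally compact group has an open subgroup
which is a Lie group modulo a compact normal subgroup. A reader content to
use this obtains Proposition~\ref{pro:lie} at once from
Proposition~\ref{pro:open}(b), and may pass to Section~\ref{sect:filling}.
The argument below makes that deep theorem unnecessary.
\end{rem}

\subsection{A conformal measure}

\begin{lem}\label{lem:measure}
There are $Q>0$ and a finite Borel measure $\mu$ on $X$ with full support
such that, for all $g\in G$ and all continuous functions $f$,
\begin{equation}\label{eq:measure}
\int_Xf(y)\,d\mu(y)=\int_Xf(gy)\,g'(y)^Q\,d\mu(y).
\end{equation}
\end{lem}

\begin{proof}
The isometries of $X_\om$ form a closed subgroup of $G$ which acts on
$X_\om$ transitively and with compact stabilizers. So $X_\om$ has an
invariant Radon measure $\nu\ne0$, unique up to a factor
\cite[Section~2.6]{Fo}. The measure $V(r)$ of a ball of radius $r$ is
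positive, finite and independent of the center. Normalize $V(1)=1$.

A homothety normalizes the isometry group and therefore multiplies $\nu$ by
a constant. By Lemma~\ref{lem:homothety}, $V(\la r)=V(\la)V(r)$ for all
$\la,r>0$. Since $V$ is nondecreasing and not constant, $V(r)=r^Q$ for some
$Q>0$. By the usual covering argument \cite[Chapter~8]{Hei}, the
$Q$-dimensional Hausdorff measure of $X_\om$ is comparable with $\nu$.

The spaces $X_\om$ are homothetic to one another, so $Q$ is independent of
$\om$. They cover the compact space $X$, and their metrics are locally
bi-Lipschitz equivalent to $d$. Hence the $Q$-dimensional Hausdorff measure
$\mu$ of $(X,d)$ is finite and has full support. By (\ref{eq:derivative}),
on small neighborhoods of $y$ the map $g$ multiplies distances by factors
arbitrarily close to $g'(y)$. This gives (\ref{eq:measure}).
\end{proof}

\subsection{An invariant integral equation}

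Let $C(X)$ be the Banach space of continuous real functions on $X$, and let
$P\sub C(X)$ be the open cone of positive functions. The formula
$$(g\cdot u)(gx)=g'(x)u(x)$$
defines an action of $G$ on $C(X)$ by bounded linear operators. It preserves
$P$ and has continuous orbit maps. Define $\Phi:P\to P$ by
$$\Phi(u)(x)=\int_Xd(x,y)^2\,u(y)^{-Q-1}\,d\mu(y).$$
By (\ref{eq:measure}) and (\ref{eq:derivative}),
$$\Phi(g\cdot u)(gx)
=\int_X\frac{g'(x)g'(y)\,d(x,y)^2}{(g'(y)u(y))^{Q+1}}\,g'(y)^Q\,d\mu(y)
=g'(x)\Phi(u)(x).$$
Thus $\Phi$ commutes with $G$, and $G$ preserves the set
$$Z=\{u\in P:\Phi(u)=u\}.$$

\begin{rem}
For the round sphere, $d(x,y)^2=(1-\langle x,y\rangle)/2$, so $Z$ consists
of affine functions. In this case $Z$ is the hyperboloid model of the real
hyperbolic space.
\end{rem}

\begin{lem}\label{lem:nonempty}
The set $Z$ is not empty.
\end{lem}

\begin{proof}
Put $m(u)=\int u^{-Q-1}d\mu$ and $\Psi(u)=\Phi(u)/m(u)$. The function
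$v=\Psi(u)$ is an average of the functions $d(\cdot,y)^2$. Hence it is
$2$-Lipschitz, $v\le1$, and $v(x)+v(sx)\ge d(x,sx)^2/2$ by the triangle
inequality. If $s\cdot u=u$, then $s\cdot v=v$, that is, $v(sx)=s'(x)v(x)$.
Since $s$ has no fixed point, we then have
$$v\ge\varepsilon:=\min_{x\in X}\frac{d(x,sx)^2}{2(1+s'(x))}>0.$$
The $2$-Lipschitz functions $v:X\to[\varepsilon,1]$ with $s\cdot v=v$ form a
compact convex subset of $C(X)$, which contains $\Psi(1+s\cdot1)$. The
continuous map $\Psi$ sends this set into itself, so it has a fixed point
$u$ by Schauder's theorem. Now $\Phi(tu)=t^{-Q-1}m(u)u$ for $t>0$, and
$tu\in Z$ when $t^{Q+2}=m(u)$.
\end{proof}

\subsection{The manifold of solutions}

By a {\em manifold} we mean here a finite dimensional, real analytic,
embedded submanifold of $C(X)$. A point of $Z$ is {\em regular} if some open
neighborhood of it in $Z$ is a manifold.

\begin{lem}\label{lem:regular}
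The set $Z$ has a regular point.
\end{lem}

\begin{proof}
The map $\Phi$ is the composition of the analytic map $u\mapsto u^{-Q-1}$
with a linear integral operator, which is compact because its kernel is
continuous. So $F=\id-\Phi$ is analytic, and its differential at a point
$u\in Z$ is the identity plus a compact operator. This differential has a
finite dimensional kernel and a closed range of finite codimension. Let
$\pi$ be a bounded projection onto the range. By the analytic implicit
function theorem \cite[Chapter~4]{BT}, the equation $\pi\circ F=0$ defines a
manifold near $u$.

Consequently there are an open set $U\sub P$ and a manifold $M\sub U$ with
$\emptyset\ne Z\cap U\sub M$. Choose such a pair with $\dim M$ minimal.
After shrinking $U$, we may assume that $M$ is connected and covered by one
chart. We claim that $M\sub Z$, which proves the lemma.

Otherwise, for some $x\in X$ the analytic function $f(u)=F(u)(x)$ is not
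identically zero on $M$. It vanishes on $Z\cap U$, but by analyticity not
all its partial derivatives do. Hence some partial derivative $f_1$ of $f$,
possibly $f$ itself, vanishes on $Z\cap U$ and has a nonzero differential at
a point of $Z\cap U$. Near that point, $Z$ lies in the manifold
$\{f_1=0\}\sub M$ of smaller dimension. This contradicts the choice of $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lie}]
The set of regular points is $G$-invariant because $G$ acts by linear
homeomorphisms. Let $M$ be one of its connected components. Then $M$ is a
manifold and is open in $Z$. Since orbit maps are continuous, the stabilizer
$H$ of $M$ is open in $G$. The formula
$$\langle v,w\rangle_u=\int_Xvw\,u^{-Q-2}\,d\mu,\qquad
  v,w\in T_uM\sub C(X),$$
defines a smooth Riemannian metric on $M$, and it is $H$-invariant by
(\ref{eq:measure}).

We obtain a continuous homomorphism $H\to\isom M$. It is proper: if $u\in M$
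and the functions $g\cdot u$ stay bounded, then so do the derivatives $g'$,
and $g$ stays in a compact set by the proof of Lemma~\ref{lem:convergence}.
In particular the kernel is compact, hence trivial by
Proposition~\ref{pro:open}(b). Thus $H$ is isomorphic, as a topological
group, to a closed subgroup of $\isom M$. The isometry group of a connected
Riemannian manifold is a Lie group \cite{MS}. So $H$ is a Lie group, and
therefore so is $G$.
\end{proof}

\section{Filling of $X$}
\label{sect:filling}

From now on $H$ denotes the identity component of $G$. It is open by
Proposition~\ref{pro:lie}, so Proposition~\ref{pro:open} applies to it.

\subsection{The symmetric space}
\label{subsect:space}

Let $\theta(g)=sgs$, and let $K\sub H$ be the fixed group of $\theta$. The
inversion $s$ centralizes $K$ and has no fixed point. By
Corollary~\ref{cor:compact}(a), {\em the group $K$ is compact}. By
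Proposition~\ref{pro:open}(b), $K\ne H$ and $K$ contains no nontrivial
normal subgroup of $H$. So we are in the situation of (S1), and
$$Y=H/K$$
is a Riemannian symmetric space on which $H$ acts properly.

\begin{pro}\label{pro:rank_one}
The space $Y$ is of non-compact type and has rank one. Moreover, there are
$v\in\fp$ and distinct $\om,o\in X$ such that $\exp(tv)$ is a homothety of
$X_\om$ centered at $o$ with coefficient $e^{-t}$, for every $t\in\R$.
\end{pro}

\begin{proof}
The ideals $\fh_c$ and $\fp\cap\fh_e$ generate a compact and an abelian
normal subgroup of $H$. By Proposition~\ref{pro:open}(b), both ideals
vanish. Then the ideal $\fh_e$ lies in $\fk$, and it vanishes too. So $Y$ is
of non-compact type. Its geodesics are unbounded, and hence $\exp(\R v)$ is
not relatively compact for any nonzero $v\in\fp$.

Let $\fa\sub\fp$ be a nonzero abelian subspace. By
Corollary~\ref{cor:compact}(a), the abelian group $A=\exp\fa$ fixes a point
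$\om\in X$. Since $sAs=A$, it also fixes $o=s\om\ne\om$. The logarithm of
the coefficient of $\exp v$ on $X_\om$ is a linear function of $v\in\fa$. If
it vanishes at $v$, then $\exp(\R v)$ lies in the compact group $L_{\om,o}$,
so $v=0$. This linear function is therefore an isomorphism $\fa\to\R$, which
gives both the rank and the last assertion.
\end{proof}

We keep these $v,\om,o$ and put $h=\exp v$. We scale $Y$ so that its largest
sectional curvature is $-1$.

\subsection{The boundary at infinity}

Let $\xi\in\di Y$ be the end point of the ray $\exp(-tv)y_0$, $t\ge0$.

\begin{lem}\label{lem:boundary}
The rule $g\om\mapsto g\xi$, $g\in H$, defines an $H$-equivariant bijection
$X\to\di Y$.
\end{lem}

\begin{proof}
An element $g\in H$ fixes $\xi$ if and only if the distances
$$\dist(gh^{-n}y_0,h^{-n}y_0)=\dist(h^ngh^{-n}y_0,y_0),\qquad n\ge0,$$
are bounded. Since the action is proper, this means that the sequence
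$h^ngh^{-n}$ is relatively compact. By Lemma~\ref{lem:stabilizer}, the
points $\xi$ and $\om$ have the same stabilizer in $H$. Finally, $H$ is
transitive on both $X$ and $\di Y$.
\end{proof}

We identify $X$ with $\di Y$ by this bijection. Then $X$ carries the metric
$d$ and the Bourdon metric $d_0$, and each $g\in H$ has the corresponding
derivatives $g'$ and $g_0'$.

\subsection{Comparison of the M\"obius structures}

\begin{pro}\label{pro:power}
There are $\al>0$ and a positive function $u$ on $X$ such that
$$d(x,y)^2=u(x)u(y)\,d_0(x,y)^{2\al}\qquad\text{for all }x,y\in X.$$
\end{pro}

\begin{proof}
For $g=\exp(tv)$ we have $g'(\om)=e^t$, and $g_0'(\om)=e^{t|v|}$ by (S3).
Put $\al=1/|v|$ and
$$c(g,x)=\frac{g'(x)}{g_0'(x)^\al},\qquad g\in H,\ x\in X.$$
The chain rule gives $c(g_1g_2,x)=c(g_1,g_2x)\,c(g_2,x)$. In particular,
$\chi=c(\cdot,\om)$ is a continuous homomorphism $H_\om\to\R_+$, and it is
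trivial on $\exp(\R v)$.

We show that $\chi(g)=1$ for every $g\in H_\om$. Multiplying $g$ by a
suitable $\exp(tv)$, we may assume that $g$ is an isometry of $X_\om$. By
Lemma~\ref{lem:stabilizer}, a subsequence of $h^ngh^{-n}$ converges to an
element $k$ of the compact group $H\cap L_{\om,o}$. Since $\R_+$ is abelian
and has no nontrivial compact subgroup, $\chi(g)=\chi(k)=1$.

It follows that $u(g\om)=c(g,\om)$ is a well defined function on $X$, and
that $c(g,x)=u(gx)/u(x)$ for all $g$ and $x$. By (\ref{eq:derivative}),
applied to $d$ and to $d_0$, the function
$$\frac{d(x,y)^2}{u(x)u(y)\,d_0(x,y)^{2\al}},\qquad x\ne y,$$
is $H$-invariant. It is constant because $H$ is 2-transitive, and the
constant can be absorbed into $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|xy|_\om^0=d_0(x,y)/(d_0(x,\om)d_0(y,\om))$, which is a metric on
$X_\om$ by (S3). Proposition~\ref{pro:power} gives
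$$u(\om)\,|xy|_\om=\bigl(|xy|_\om^0\bigr)^\al.$$
If $\al\ne1$, then one of these two metrics is a multiple of a power of the
other with exponent less than $1$. Such a metric satisfies the strict
triangle inequality on every triple of distinct points. But $\om$ lies on a
Ptolemy circle for $d$, by (E) and transitivity, and on a Ptolemy circle for
$d_0$, by Lemma~\ref{lem:model_circle}. So each of the two metrics has a
triple satisfying (\ref{eq:collinear}). Hence $\al=1$.

The factors $u$ cancel in cross-ratios, so $d$ and $d_0$ define the same
M\"obius structure. Thus the bijection of Lemma~\ref{lem:boundary} is a
M\"obius equivalence from $X$ to $\di Y$ with its canonical structure.
\end{proof}

\end{document}
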